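\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\mfl}{\mathfrak{l}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\NZ}{\mathrm{NZ}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Hrel}{H_1(\Mbar,\partial\Mbar;\Z/2)}

\begin{document}

\title{A-polynomials and Ptolemy equations without a symplectic basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

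\begin{abstract}
Howie, Mathews and Purcell attached a system of Ptolemy equations to a one-cusped hyperbolic triangulation, and showed that it computes a factor of the $\PSL(2,\C)$ A-polynomial. We give a short proof. One lemma on the faces of the triangulation, followed by a dimension count, replaces the construction, adjustment and inversion of a symplectic matrix. The same lemma shows that, for a knot in a homology sphere, the factor is exactly the one given by the gluing equations. An example shows that this equality fails for some other one-cusped manifolds.
\end{abstract}

\maketitle

\section{Introduction}

The A-polynomial of Cooper, Culler, Gillet, Long and Shalen~\cite{CCGLS} records which pairs of eigenvalues the meridian and longitude of a knot can have under a representation of the knot group. To compute it one must eliminate variables from a polynomial system, so it matters which system one starts from. Howie, Mathews and Purcell~\cite{HMP} found a particularly convenient one, with a variable for each edge of an ideal triangulation and a three-term quadratic equation for each tetrahedron. This paper gives a simpler proof that their system computes a factor of the A-polynomial.

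\subsection{Computing the A-polynomial from a triangulation}

Champanerkar~\cite{Champanerkar} obtained a factor $H(\ell,m)$ of the $\PSL(2,\C)$ A-polynomial by eliminating the shapes from Thurston's gluing and cusp equations~\cite{Thurston}. The exponents in those equations form the Neumann--Zagier matrix, whose rows satisfy symplectic relations~\cite{NZ}. Dimofte~\cite{Dimofte} completed the rows to a symplectic basis and used it to change variables; the edge variables below are his.

The proof in~\cite{HMP} follows this route. It chooses dual vectors to the edge rows and inverts the resulting symplectic matrix. To control signs, it then relabels the triangulation and modifies the dual vectors until they annihilate a given integer vector. Mathews and Purcell~\cite{MP} later constructed dual vectors geometrically. Zickert~\cite{Zickert} has a different system of Ptolemy equations for the $\SL(2,\C)$ A-polynomial, defined using a fundamental domain for the cusp.

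\subsection{Ptolemy equations and the main theorem}

Let $M$ be the interior of a compact oriented 3-manifold $\Mbar$ bounded by one torus. Let $\TT$ be an ideal triangulation of $M$, with tetrahedra $\Delta_1,\dots,\Delta_n$ and edges $E_1,\dots,E_n$. We call $\TT$ \emph{hyperbolic} if positively oriented shapes realise the complete hyperbolic structure on $M$. The edge $pq$ of $\Delta_j$ is glued to the edge $E_{j(pq)}$ of $\TT$.

The Neumann--Zagier matrix $\NZ$ and the sign vector $C$ are recalled in Section~\ref{Sec:Setup}. The meridian and longitude rows of $\NZ$ are
\[
R_\mfm=(\mu_1,\mu_1',\dots,\mu_n,\mu_n'),\qquad
R_\mfl=(\lambda_1,\lambda_1',\dots,\lambda_n,\lambda_n'),
\]
and a superscript $\flat$ means that one edge row has been deleted. Let $B=(B_1,B_1',\dots,B_n,B_n')$ be an integer vector with $\NZ^\flat B=C^\flat$. Such vectors exist by~\cite[Theorem~2.4]{Neumann}. The \emph{Ptolemy equation} of $\Delta_j$ is
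\begin{equation}\label{Eqn:Ptolemy}
(-1)^{B_j'}\ell^{-\mu_j/2}m^{\lambda_j/2}\gamma_{j(01)}\gamma_{j(23)}
+(-1)^{B_j}\ell^{-\mu_j'/2}m^{\lambda_j'/2}\gamma_{j(02)}\gamma_{j(13)}
-\gamma_{j(03)}\gamma_{j(12)}=0.
\end{equation}
As in~\cite{HMP}, where they arise as exponentials, the variables $\gamma_k$, $\calL=\ell^{1/2}$ and $\calM=m^{1/2}$ range over $\C^*$.

\begin{theorem}\label{Thm:Main}
Let $\TT$ be a hyperbolic triangulation of a one-cusped manifold $M$, and let $B$ be any integer vector with $\NZ^\flat B=C^\flat$. Let $P(\ell,m)$ be the polynomial obtained from the equations~\eqref{Eqn:Ptolemy} by setting $\gamma_n=1$ and eliminating $\gamma_1,\dots,\gamma_{n-1}$.
\begin{enumerate}
\item[(i)] $P$ is a factor of Champanerkar's polynomial $H$, and hence of the $\PSL(2,\C)$ A-polynomial. It contains the factor describing deformations of the complete structure.
\item[(ii)] If $\Hrel=0$, in particular if $M$ is the complement of a knot in a homology sphere, then $P=H$.
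\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.1]{HMP} together with its precise form in \cite[Section~2.9]{HMP}, with the condition on the labelling of $\TT$ removed. In that paper $H$ is introduced for knots in homology spheres \cite[Section~2.2]{HMP}, which is the setting of~(ii). Read as a claim about all one-cusped manifolds, the equality $P=H$ is false, as we show in Section~\ref{Sec:Example}.

The idea of the proof is that no change of basis is needed. We only have to solve the logarithmic gluing equations, which are linear, and the rows of $\NZ$ already supply the right number of independent solutions. The count comes from Lemma~\ref{Lem:Columns}. That lemma also tells us when a solution of the gluing equations has a logarithm solving the logarithmic equations, a step which is stated without argument in \cite[Section~2.3]{HMP}.

The ingredients have a history. Lemma~\ref{Lem:Columns} is the part we need of Neumann's computation of the homology of his chain complex \cite[Theorem~4.2]{Neumann}; it contains the rank theorem of~\cite{NZ}, and we prove it directly. The solutions $R^*$ used below are, up to sign, the leading--trailing deformations familiar from angle structures~\cite{FG}. Closest to our argument is the work of Hodgson, Kricker and Siejakowski~\cite{HKS1,HKS2}. They use the same monomials in edge variables to sweep out one component of a space of circle-valued angle structures with fixed peripheral holonomy, and they index the components by mod~$2$ obstruction classes. Our contribution is to derive Theorem~\ref{Thm:Main} directly from these ideas.

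\subsection{Structure of this paper}

Section~\ref{Sec:Proof} contains the whole proof. It quotes two results that \cite{HMP} also takes as given, namely the Neumann--Zagier relations and Champanerkar's theorem, and it uses no lemma from~\cite{HMP}. Section~\ref{Sec:Example} gives the example with $P\ne H$. For completeness, Appendix~\ref{Sec:Appendix} proves the Neumann--Zagier relations in our conventions.

\section{From gluing equations to Ptolemy equations by counting dimensions}\label{Sec:Proof}

\subsection{Gluing equations and the Neumann--Zagier matrix}\label{Sec:Setup}

Number the vertices of each tetrahedron so that $1,2,3$ appear anticlockwise from $0$. The edge pairs $(01,23)$, $(02,13)$, $(03,12)$ have \emph{types} $a,b,c$. In $\Delta_j$ they carry shapes $z_j,z_j',z_j''$, with
\begin{equation}\label{Eqn:Shape}
z_j+1/z_j'=1
\end{equation}
and $z_jz_j'z_j''=-1$. Put $z=(z_1,z_1',\dots,z_n,z_n')\in(\C^*)^{2n}$, and write $z^R$ for the monomial with exponent vector $R\in\Z^{2n}$.

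The cusp torus is triangulated by the links of the vertices of the tetrahedra. Seen from outside $M$, the corners of each triangle have types $a,b,c$ in anticlockwise order. Let $\alpha$ be an oriented closed curve on the torus made of arcs that cut off corners. Let $a_j^\alpha,b_j^\alpha,c_j^\alpha$ count the corners of each type that it cuts off in $\Delta_j$, with anticlockwise arcs counted as $+1$ and clockwise arcs as $-1$. Set
\[
R_\alpha=(a_1^\alpha-c_1^\alpha,\ b_1^\alpha-c_1^\alpha,\ \dots,\ a_n^\alpha-c_n^\alpha,\ b_n^\alpha-c_n^\alpha),
\qquad c_\alpha=\sum_j c_j^\alpha .
\]
The holonomy of $\alpha$ is $(-1)^{c_\alpha}z^{R_\alpha}$.

A small anticlockwise loop around one end of $E_k$ gives a row $R_k$ and an integer $c_k$. A meridian $\mfm$ and longitude $\mfl$, with $\mfm\cdot\mfl=1$, give $R_\mfm$ and $R_\mfl$. The matrix $\NZ$ has rows $R_1,\dots,R_n,R_\mfm,R_\mfl$, and the corresponding entries of $C$ are
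\[
C_k=2-c_k,\qquad C_\mfm=-c_\mfm,\qquad C_\mfl=-c_\mfl .
\]
A tetrahedron has two edges of each type, so
\begin{equation}\label{Eqn:SumZero}
\sum_{k=1}^n R_k=0\qquad\text{and}\qquad\sum_{k=1}^n C_k=0 .
\end{equation}
In particular, $\NZ^\flat B=C^\flat$ implies $\NZ\,B=C$.

Let $D\subset(\C^*)^{2n}$ be the set of solutions of~\eqref{Eqn:Shape} and the \emph{gluing equations} $z^{R_k}=(-1)^{C_k}$. The cusp holonomies are
\[
m(z)=(-1)^{C_\mfm}z^{R_\mfm},\qquad \ell(z)=(-1)^{C_\mfl}z^{R_\mfl}.
\]
Let $D_0\subset D$ consist of the points $z=\exp Z$, with $\exp$ taken coordinatewise, for which $Z\in\C^{2n}$ can be chosen to satisfy the \emph{logarithmic gluing equations}
\begin{equation}\label{Eqn:Log}
R_k\cdot Z=\pi i\,C_k\qquad(k=1,\dots,n).
\end{equation}
These say that the logarithms of the shapes around each edge add up to $2\pi i$, where $Z_j''=\pi i-Z_j-Z_j'$.

Elimination has its usual meaning. Take the Zariski closure in $(\C^*)^2$ of the set of pairs $(\ell,m)$ that occur in solutions, discard isolated points, and take the defining polynomial without repeated factors. It is well defined up to units. Let $H$ be the polynomial obtained in this way from $D$.

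\begin{theorem}[Champanerkar~\cite{Champanerkar}; see also \cite{CCGLS}]\label{Thm:Champ}
The closure of $\{(\ell(z),m(z)):z\in D\}$ has dimension at most one, and $H$ divides the $\PSL(2,\C)$ A-polynomial.
\end{theorem}

The divisibility holds because a point $z\in D$ develops to a representation $\pi_1(M)\to\PSL(2,\C)$ in which $\mfl$ and $\mfm$ have squared eigenvalues $\ell(z)$ and $m(z)$.

For $V=(V_1,V_1',\dots,V_n,V_n')$, put $V^*=(V_1',-V_1,\dots,V_n',-V_n)$. Then $\omega(U,V)=U\cdot V^*$ is the standard skew form.

\begin{theorem}[Neumann--Zagier~\cite{NZ}]\label{Thm:NZ}
Each edge row $R_k$ is $\omega$-orthogonal to every row of $\NZ$, and $\omega(R_\mfm,R_\mfl)=2$.
\end{theorem}

\subsection{The columns of the gluing matrix}

Let $G$ be the $n\times2n$ matrix with rows $R_1,\dots,R_n$, and let $\Lambda\subset\Z^n$ be the integer span of its columns. Regard $E_1,\dots,E_n$ as the standard basis of $\Z^n$. The two columns belonging to $\Delta_j$ are then
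\[
E_{j(01)}+E_{j(23)}-E_{j(03)}-E_{j(12)}
\quad\text{and}\quad
E_{j(02)}+E_{j(13)}-E_{j(03)}-E_{j(12)} .
\]
They lie in the subgroup $\Z^n_0$ of vectors with coordinate sum zero.

\begin{lemma}\label{Lem:Columns}
The group $\Z_0^n/\Lambda$ is a quotient of $\Hrel$. In particular it is finite, so $G$ has rank $n-1$.
\end{lemma}

\begin{proof}
Work in $\Z^n/\Lambda$, and write $[pq]$ for the class of the edge $pq$ of a tetrahedron. In each tetrahedron, the three pairs of opposite edges have the same sum. To the corner at $p$ of a face $pqr$, assign the element
\[
x(p;qr)=[pq]+[pr]-[qr].
\]
Corners of faces of $\TT$ are the same thing as edges of the cusp triangulation. In a tetrahedron $pqrs$ we have
\[
x(p;qr)-x(p;qs)=\big([pr]+[qs]\big)-\big([ps]+[qr]\big)=0 ,
\]
so the three sides of any cusp triangle receive the same element. The cusp torus is connected, so all corners receive the same element $x$.

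Adding the values at the corners $p$ and $q$ of a face gives $2[pq]=2x$. Hence the elements $y_k=[E_k]-x$ satisfy
\[
2y_k=0\ \text{ for every edge},\qquad y_{pq}+y_{pr}-y_{qr}=0\ \text{ for every face}.
\]
These relations present $\Hrel$, because $\Mbar/\partial\Mbar$ is a cell complex with one vertex whose edges and faces are those of $\TT$. Finally, the $y_k$ lie in $\Z_0^n/\Lambda$, since $x$ has coordinate sum $1$. They generate it, since $y_k-y_{k'}=[E_k]-[E_{k'}]$.
\end{proof}

\subsection{Solving the logarithmic equations}

\begin{prop}\label{Prop:Solve}
The solutions of~\eqref{Eqn:Log} are exactly the vectors
\begin{equation}\label{Eqn:Z}
Z=\pi iB+\sum_{k=1}^{n-1}\Gamma_kR_k^*+\frac u2R_\mfl^*-\frac v2R_\mfm^*,
\qquad \Gamma_1,\dots,\Gamma_{n-1},u,v\in\C .
\end{equation}
For such a vector, $z=\exp Z$ has $m(z)=e^u$ and $\ell(z)=e^v$.
\end{prop}

\begin{proof}
By Theorem~\ref{Thm:NZ} and $\NZ\,B=C$, the vector~\eqref{Eqn:Z} satisfies
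\[
R_k\cdot Z=\pi iC_k,\qquad R_\mfm\cdot Z=\pi iC_\mfm+u,\qquad R_\mfl\cdot Z=\pi iC_\mfl+v .
\]
So it solves~\eqref{Eqn:Log} and has the stated holonomies. It also determines $u$ and $v$. It then determines the $\Gamma_k$, since $R_1,\dots,R_{n-1}$ are independent by Lemma~\ref{Lem:Columns} and~\eqref{Eqn:SumZero}. Thus the vectors~\eqref{Eqn:Z} form an affine space of dimension $n+1$. By Lemma~\ref{Lem:Columns}, the solution space of~\eqref{Eqn:Log} has the same dimension $2n-(n-1)$.
\end{proof}

\subsection{The A-polynomial from Ptolemy equations}

\begin{theorem}\label{Thm:Precise}
The pairs $(\ell,m)$ occurring in solutions of the Ptolemy equations with $\gamma_n=1$ are exactly the pairs $(\ell(z),m(z))$ with $z\in D_0$. If $\Hrel=0$, then $D_0=D$.
\end{theorem}

\begin{proof}
Put $\gamma_k=e^{\Gamma_k}$ for $k<n$, and $\gamma_n=1$, $\calM=e^{u/2}$, $\calL=e^{v/2}$. Every choice of nonzero $\gamma_1,\dots,\gamma_{n-1},\calL,\calM$ arises in this way. Exponentiating~\eqref{Eqn:Z}, and using the description of the columns of $G$, we get
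\[
z_j=(-1)^{B_j}\calL^{-\mu_j'}\calM^{\lambda_j'}\,
\frac{\gamma_{j(02)}\gamma_{j(13)}}{\gamma_{j(03)}\gamma_{j(12)}},
\qquad
\frac1{z_j'}=(-1)^{B_j'}\calL^{-\mu_j}\calM^{\lambda_j}\,
\frac{\gamma_{j(01)}\gamma_{j(23)}}{\gamma_{j(03)}\gamma_{j(12)}} .
\]
By Proposition~\ref{Prop:Solve}, these points $z$ are exactly the exponentials of solutions of~\eqref{Eqn:Log}, and they have $\ell(z)=\calL^2$ and $m(z)=\calM^2$. Such a point lies in $D_0$ precisely when $z_j+1/z_j'=1$ for all $j$. Multiplied by $\gamma_{j(03)}\gamma_{j(12)}$, this is the Ptolemy equation~\eqref{Eqn:Ptolemy}. The first claim follows.

Now let $z\in D$, and take any logarithm $Z$ of $z$. The gluing equations give integers $N_k$ with $R_k\cdot Z=\pi iC_k+2\pi iN_k$, and $\sum_kN_k=0$ by~\eqref{Eqn:SumZero}. If $\Hrel=0$, then $\Lambda=\Z_0^n$ by Lemma~\ref{Lem:Columns}. So there is $W\in\Z^{2n}$ with $R_k\cdot W=N_k$ for all $k$. Then $Z-2\pi iW$ is a logarithm of $z$ satisfying~\eqref{Eqn:Log}, and $z\in D_0$.
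\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
By Theorem~\ref{Thm:Precise}, $P$ is the polynomial obtained by elimination from $D_0$. Since $D_0\subset D$, Theorem~\ref{Thm:Champ} shows that $P$ divides $H$ and the A-polynomial.

Suppose $z\in D$ has all its shapes in the upper half plane. The angle sums around the $n$ edges are positive multiples of $2\pi$ with total $2\pi n$, so each equals $2\pi$. The principal logarithm of $z$ therefore satisfies~\eqref{Eqn:Log}. So $D_0$ contains the complete structure and all its small deformations, and $P$ contains the corresponding factor. This proves~(i).

If $\Hrel=0$, then $D_0=D$ and so $P=H$. The group $\Hrel$ is the cokernel of $H_1(\partial\Mbar;\Z/2)\to H_1(\Mbar;\Z/2)$. For a knot in a homology sphere it vanishes, because the meridian generates $H_1(\Mbar;\Z/2)$. This proves~(ii).
\end{proof}

\begin{remark}
The set $D_0$ does not involve $B$, so $P$ is independent of the choice of $B$. Theorem~\ref{Thm:Precise} does not use hyperbolicity, and holds for every one-cusped ideal triangulation with a vector $B$ as above.
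\end{remark}

\section{Example: a once-punctured torus bundle}\label{Sec:Example}

We show that the hypothesis in Theorem~\ref{Thm:Main}(ii) cannot be dropped. Take the layered triangulation of the once-punctured torus bundle with monodromy $L^2R$, which is the census manifold m009. Its face pairings are below. For instance, the first entry glues the vertices $0,1,2$ of $\Delta_1$ to the vertices $0,3,2$ of $\Delta_2$.
\[
\begin{array}{c|cccc}
 &012&013&023&123\\ \hline
\Delta_1&2(032)&2(213)&3(013)&3(120)\\
\Delta_2&3(032)&3(213)&1(021)&1(103)\\
\Delta_3&1(312)&1(023)&2(021)&2(103)
\end{array}
\]
There are three edges, of degrees $4$, $6$ and $8$. The first two give the gluing equations
\[
z_1z_3(z_2'')^2=1,\qquad (z_1''z_2z_3'')^2=1,
\]
and the third equation is redundant. So $\varepsilon=z_1''z_2z_3''$ equals $\pm1$ on $D$. On $D_0$ we have $2(Z_1''+Z_2+Z_3'')=2\pi i$, and hence $\varepsilon=-1$.

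Write $p_j$ for the cusp triangle at vertex $p$ of $\Delta_j$. Let $\mfm$ pass through $0_1,0_2,0_3$, and let $\mfl$ pass through $0_1,0_3,3_1,3_2,1_1,1_3,2_1,2_2$, in these cyclic orders. Then
\[
m=\frac{z_1'z_2'}{z_3''},\qquad \ell=\left(\frac{z_1''z_2}{z_1'z_3}\right)^2 ,
\]
so $R_\mfm=(0,1,0,1,1,1)$ and $R_\mfl=(-2,-4,2,0,-2,0)$. We have $\omega(R_\mfm,R_\mfl)=2$, and $B=(1,0,1,0,1,0)$ satisfies $\NZ\,B=C$.

Put $t=z_2''$, so that $z_2=1/(1-t)$. Substituting $z_3''=\varepsilon/(z_1''z_2)$ into $m$ gives $m=\varepsilon/(z_1t)$. With the first gluing equation, this yields
\[
z_1=\frac{\varepsilon}{mt},\qquad z_3=\frac{\varepsilon m}{t}.
\]
The definition of $\varepsilon$ and the formula for $\ell$ become
\begin{equation}\label{Eqn:Example}
(1-\varepsilon mt)(1-\varepsilon t/m)=\varepsilon(1-t),
\qquad
\ell=\left(\frac{t-\varepsilon/m}{t-\varepsilon m}\right)^2 .
\end{equation}
Conversely, a solution of~\eqref{Eqn:Example} gives a point of $D$ whenever $z_1,z_2,z_3\in\C\setminus\{0,1\}$. Let $s=m+1/m$.

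For $\varepsilon=1$, the first equation gives $t=s-1$, and then the second gives $\ell=m^2$. The shapes are nondegenerate for all but finitely many $m$. So $\ell-m^2$ divides $H$.

For $\varepsilon=-1$, the first equation is
\[
t^2+(s-1)t+2=0.
\]
The solution $m=\ell=1$, $t=(-1+i\sqrt7)/2$ has all shapes in the upper half plane, so the triangulation is hyperbolic. Now suppose that $\ell=m^2$ and $m\ne\pm1$. Then $t+1/m=\pm m(t+m)$, so $t=-s-1$ or $t=1-s$. The quadratic reduces to $2s+4=0$ in the first case, forcing $m=-1$, and to $2=0$ in the second. Both are contradictions. Hence $\ell-m^2$ does not divide $P$, and $P\neq H$.

\appendix
\section{The Neumann--Zagier relations}\label{Sec:Appendix}

Small loops around vertices are null-homologous on the cusp torus, so Theorem~\ref{Thm:NZ} is a case of the following formula. The formula is due to Neumann and Zagier~\cite{NZ}, and the proof is a version of the cancellation across faces in~\cite{Neumann}.

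\begin{prop}
Closed curves $\alpha,\beta$ as in Section~\ref{Sec:Setup} satisfy $\omega(R_\alpha,R_\beta)=2\,\alpha\cdot\beta$.
\end{prop}

\begin{proof}
Fix a tetrahedron, and consider the cusp triangle at its vertex $p$. Let $f_{pa},f_{pb},f_{pc}$ be the net numbers of times $\alpha$ leaves this triangle through the sides opposite the corners $a,b,c$. Their sum is zero. Define $g$ in the same way for $\beta$.

An anticlockwise arc around the corner $a$, $b$ or $c$ contributes $(0,1,-1)$, $(-1,0,1)$ or $(1,-1,0)$ respectively to $(f_{pa},f_{pb},f_{pc})$. So the two entries of $R_\alpha$ for this tetrahedron are $\sum_p(f_{pb},-f_{pa})$. The tetrahedron therefore contributes $\sum_{p,q}\delta_{pq}$ to $\omega(R_\alpha,R_\beta)$, where
\[
\delta_{pq}=f_{pa}g_{qb}-f_{pb}g_{qa}=f_{pb}g_{qc}-f_{pc}g_{qb}=f_{pc}g_{qa}-f_{pa}g_{qc}.
\]

First suppose $p\ne q$, and choose $r,s$ so that $(p,q,r,s)$ is an even permutation. The types of $pq,pr,ps$ are $a,b,c$ in cyclic order, and opposite edges have the same type. Write $f_p^F$ for the outflow at $p$ through the side lying in the face $F$. Then one of the three expressions above reads
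\[
\delta_{pq}=f_p^{pqs}g_q^{pqs}-f_p^{pqr}g_q^{pqr}.
\]
Thus $\sum_{p\ne q}\delta_{pq}$ has one term $\pm f_p^Fg_q^F$ for each face $F$ and each ordered pair $(p,q)$ of its vertices. The sign records whether $pq$ agrees with the boundary orientation of $F$. A face pairing reverses that orientation and negates both outflows. So these terms cancel in the sum over all tetrahedra.

It remains to sum the terms $\delta_{pp}$. On each cusp triangle, take the constant $1$-forms $\phi$ and $\psi$ whose integrals along the anticlockwise sides are the outflows $f$ and $g$. They fit together to give closed piecewise linear forms on the torus, Poincar\'e dual to $\alpha$ and $\beta$. The integral of $\phi\wedge\psi$ over the triangle at $p$ is $\delta_{pp}/2$, and its integral over the torus is $\alpha\cdot\beta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Champanerkar}
A.~Champanerkar, \emph{A-polynomial and Bloch invariants of hyperbolic 3-manifolds}, Ph.D. thesis, Columbia University, 2003.

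\bibitem{CCGLS}
D.~Cooper, M.~Culler, H.~Gillet, D.~D. Long, and P.~B. Shalen, \emph{Plane curves associated to character varieties of $3$-manifolds}, Invent. Math. \textbf{118} (1994), 47--84.

\bibitem{Dimofte}
T.~Dimofte, \emph{Quantum Riemann surfaces in Chern--Simons theory}, Adv. Theor. Math. Phys. \textbf{17} (2013), 479--599.

\bibitem{FG}
D.~Futer and F.~Gu\'eritaud, \emph{From angled triangulations to hyperbolic structures}, Contemp. Math. \textbf{541} (2011), 159--182.

\bibitem{HKS1}
C.~D. Hodgson, A.~J. Kricker, and R.~M. Siejakowski, \emph{On the asymptotics of the meromorphic 3D-index}, arXiv:2109.05355.

\bibitem{HKS2}
C.~D. Hodgson, A.~J. Kricker, and R.~M. Siejakowski, \emph{Circle-valued angle structures and obstruction theory}, arXiv:2303.04380.

\bibitem{HMP}
J.~A. Howie, D.~V. Mathews, and J.~S. Purcell, \emph{A-polynomials, Ptolemy equations and Dehn filling}, Algebr. Geom. Topol. \textbf{25} (2025), 1265--1320. Section numbers refer to arXiv:2002.10356.

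\bibitem{MP}
D.~V. Mathews and J.~S. Purcell, \emph{A symplectic basis for 3-manifold triangulations}, arXiv:2208.06969.

\bibitem{Neumann}
W.~D. Neumann, \emph{Combinatorics of triangulations and the Chern--Simons invariant for hyperbolic $3$-manifolds}, Topology '90, de Gruyter, Berlin, 1992, pp.~243--271.

\bibitem{NZ}
W.~D. Neumann and D.~Zagier, \emph{Volumes of hyperbolic three-manifolds}, Topology \textbf{24} (1985), 307--332.

\bibitem{Thurston}
W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton University lecture notes, 1979.

\bibitem{Zickert}
C.~K. Zickert, \emph{Ptolemy coordinates, Dehn invariant and the $A$-polynomial}, Math. Z. \textbf{283} (2016), 515--537.

\end{thebibliography}

\end{document}
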